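\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dS}{\mathbb{S}}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\s}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\p}{\partial}

\numberwithin{equation}{section}

\begin{document}
\setlength{\baselineskip}{1.2\baselineskip}

\title[Entire self-expanders via Lorentz invariance]
{Entire $\sigma_k$ curvature self-expanders in Minkowski space via Lorentz invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Xiao showed that, for $0<\al\leq k\leq n$, every positive $C^2$ function on $\dS^{n-1}$ is the asymptotic value of exactly one entire, strictly convex, spacelike hypersurface in $\R^{n,1}$ with $\s_k=(-\langle X,\nu\rangle)^\al$. We give a short proof that treats all $k$ together. The Legendre transform of the solution is defined as a supremum of subsolutions. Averaging over two opposite Lorentz boosts gives one inequality for its second derivatives, and this inequality implies both that the hypersurface is smooth and that it is entire.
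\end{abstract}

\maketitle

\section{Introduction}

We work in Minkowski space $\R^{n,1}$, that is, $\R^n\times\R$ with the inner product
\[\langle y,z\rangle=y'\cdot z'-y_{n+1}z_{n+1},\qquad y=(y',y_{n+1}),\quad z=(z',z_{n+1}).\]
An entire graph $\M_u=\{(x,u(x))\mid x\in\R^n\}$ is spacelike if $|Du|<1$, and strictly convex if $D^2u>0$. We write $X$ for its position vector, $\nu$ for its future unit normal, $\ka[\M_u]$ for its principal curvatures, and $\s_k$ for the elementary symmetric polynomial of degree $k$. Suppose that
\be\label{main}
\s_k(\ka[\M_u])=(-\langle X,\nu\rangle)^\al.
\ee
Then the dilations $\lambda(t)\M_u$ with $\lambda'\lambda^{k/\al}=1$ move with normal speed $\s_k^{1/\al}$, and $\M_u$ is called a {\it self-expander}. The problem is to solve \eqref{main} subject to
\be\label{asym}
u(x)-|x|-\varphi\left(\frac{x}{|x|}\right)\to0\quad\mbox{as $|x|\to\infty$.}
\ee

Entire spacelike hypersurfaces with asymptotics \eqref{asym} were constructed by Treibergs \cite{Tre} for constant mean curvature, by Li \cite{Li} for constant Gauss curvature, and by Wang and Xiao \cite{WX20} for constant $\s_k$ curvature; see also \cite{BS,GJS}. Recently, Li, Wang and Yin \cite{LWY} treated self-shrinkers of the inverse $\s_k$ curvature flow, using Dirichlet problems on geodesic balls and local estimates. For self-expanders, the following result is due to Wang and Xiao. It combines the two main theorems of \cite{WX23}, which concern $k=n$ and $k<n$ respectively.

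\begin{theo}\label{thm}
Let $1\leq k\leq n$ and $0<\al\leq k$, and let $\varphi\in C^2(\dS^{n-1})$ be positive. Then exactly one entire, strictly convex, spacelike hypersurface $\M_u$ satisfies \eqref{main} and \eqref{asym}. It is smooth.
\end{theo}

The proof in \cite{WX23} has two stages. For $k=n$, it approximates a singular Monge--Amp\`ere equation and establishes upper and lower gradient bounds and a weighted Pogorelov estimate. For $k<n$, the resulting solutions and those of \cite{WX20} serve as barriers for a second approximation. This requires boundary and global $C^2$ estimates, the gradient estimate of \cite{BS}, and another Pogorelov estimate, based on \cite{LRW}.

The proof given here needs no approximate problem, no previously known existence theorem, and no third derivative computation. Its only estimate for second derivatives is Lemma \ref{c2-lem}, which follows from concavity and Lorentz invariance. From PDE theory we quote only interior regularity for concave, uniformly elliptic equations.

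\begin{rmk}
The idea of Lemma \ref{c2-lem} comes from Bedford and Taylor \cite{BT}, who averaged over automorphisms of the complex ball to prove $C^{1,1}$ regularity for the complex Monge--Amp\`ere equation. Its closest precursor in Minkowski space is Li's bound for second derivatives along rotations \cite{Li}, used again in \cite{WX23} for $k=n$. Rotations see only tangential directions, whereas boosts see all directions. We also use the dual formulation of \cite{Li,WX20,WX23}, translated hyperboloids as barriers \cite{Tre}, Ishii's form of Perron's method \cite{Ish}, subsolutions in the sense of Calabi \cite{Cal}, and the familiar device of passing to a uniformly elliptic extension of the operator (see for example \cite{YW}).
\end{rmk}

Section \ref{dual} solves the Dirichlet problem for the Legendre transform in the unit ball. Section \ref{sk} shows that the corresponding hypersurface is entire and completes the proof of Theorem \ref{thm}.

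\section{The dual problem}\label{dual}

For $\xi$ in the unit ball $B_1\subset\R^n$ and a function $v$ that is $C^2$ near $\xi$, put
\[w=\sqrt{1-|\xi|^2},\qquad \ga=(I-\xi\otimes\xi)^{1/2},\qquad A[v]=w\,\ga\,D^2v\,\ga.\]
At a point of $\M_u$ where $Du=\xi$, the metric is $\ga^2$, the second fundamental form is $D^2u/w$, and $\nu=(\xi,1)/w$. Hence
\be\label{curv}
\ka[\M_u]=\mbox{eigenvalues of }\ w^{-1}\ga^{-1}D^2u\,\ga^{-1},\qquad
-\langle X,\nu\rangle=\frac{u-x\cdot\xi}{w}.
\ee
If $D^2u>0$ and $V(\xi)=x\cdot\xi-u(x)$ is the Legendre transform of $u$, then $D^2V=(D^2u)^{-1}$. So the matrix in \eqref{curv} is $A[V]^{-1}$, and $-\langle X,\nu\rangle=-V/w$. On the cone $\Gamma$ of positive definite symmetric matrices define
\[F(A)=\s_k(A^{-1})^{-1/k}=\left(\frac{\s_n}{\s_{n-k}}\right)^{1/k}(A),\]
and let $p=\al/k\in(0,1]$. Our goal in this section is a solution of
\be\label{dir}
\left\{
\begin{aligned}
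F(A[V])&=\left(\frac{w}{-V}\right)^{p}\quad&&\mbox{in $B_1$,}\\
V&=-\varphi&&\mbox{on $\p B_1$,}
\end{aligned}
\right.
\ee
with $V<0$ and $D^2V>0$. The first line of \eqref{dir} is equation \eqref{main} written in terms of $V$.

The function $F$ is smooth and homogeneous of degree one, and its derivative $(F^{ij})$ is positive definite. It is also concave on $\Gamma$, being the geometric mean of the concave quotients $\s_j/\s_{j-1}$, $n-k<j\leq n$ (see \cite{ML} and \cite[Section 3]{CNS}). Maclaurin's inequality and $\binom nk\leq n^k$ give
\be\label{mac}
F(A)^n\leq\det A,\qquad F(nI)\geq1.
\ee

\subsection{Lorentz invariance and subsolutions}
For a function $v$ on a subset of $\bar B_1$, let $\hat v(y)=y_{n+1}v(y'/y_{n+1})$, $y_{n+1}>0$, be its homogeneous extension. If $v$ is convex, so is $\hat v$. Where $v$ is $C^2$, we have at $y=\lambda(\xi,1)$
\be\label{ext}
\begin{aligned}
D\hat v&=(Dv,\ v-\xi\cdot Dv),\\
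D^2\hat v(Z,Z)&=\lambda^{-1}D^2v(Z'-Z_{n+1}\xi,\ Z'-Z_{n+1}\xi).
\end{aligned}
\ee
Take $y=\nu=(\xi,1)/w$ and $\langle Z,\nu\rangle=0$, so that $Z_{n+1}=\xi\cdot Z'$. Then $\langle Z,Z\rangle=|\ga Z'|^2$ and $D^2\hat v(Z,Z)=A[v](\ga Z',\ga Z')$. Thus
\be\label{inv}
\frac vw=\hat v(\nu),\quad\mbox{and $A[v]$ has the eigenvalues of $D^2\hat v(\nu)|_{\nu^\perp}$,}
\ee
the latter being taken with respect to $\langle\cdot,\cdot\rangle$.

Given a unit vector $e\in\R^n$, let $Yy=(y_{n+1}e,\,e\cdot y')$. Then $g_t=\exp(tY)$ is the Lorentz boost in the direction $e$, and it preserves the future cone and its boundary. For $v$ defined on $\bar B_1$ or on $\p B_1$, set
\[T_tv(\xi)=\hat v\big(g_t(\xi,1)\big).\]
The operator $T_t$ is linear, preserves order and convexity, and commutes with suprema. The homogeneous extension of $T_tv$ is $\hat v\circ g_t$.

We say that $\psi$ {\it touches $v$ from below} at $\xi$ if $\psi$ is $C^2$ near $\xi$, $\psi\leq v$ near $\xi$, and $\psi(\xi)=v(\xi)$. Touching from above is defined in the same way. A negative convex function $v\in C(\bar B_1)$ is a {\it subsolution} if at every $\xi\in B_1$ it is touched from below by some $\psi$ with
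\be\label{sub}
A[\psi]>0\quad\mbox{and}\quad F(A[\psi])\geq\left(\frac{w}{-\psi}\right)^p\quad\mbox{at $\xi$.}
\ee

\begin{lemm}\label{sub-lem}
If $v,\tilde v$ are subsolutions and $c\geq0$ is a constant, then $\max\{v,\tilde v\}$, $\frac12(v+\tilde v)-c$ and $T_tv$ are subsolutions.
\end{lemm}
\begin{proof}
Let $\psi,\tilde\psi$ be the touching functions of $v,\tilde v$ at a point. One of them touches $\max\{v,\tilde v\}$ from below there. The function $\frac12(\psi+\tilde\psi)-c$ satisfies \eqref{sub}, because $F$ is concave and $s\mapsto(-s)^{-p}$ is convex and increasing for $s<0$. Finally, let $g_t(\xi,1)$ be a multiple of $(\eta,1)$, and let $\psi$ be the touching function of $v$ at $\eta$. Then $T_t\psi$ touches $T_tv$ from below at $\xi$, and it satisfies \eqref{sub} by \eqref{inv}, since $g_t$ is a linear isometry.
\end{proof}

Let $\cS$ be the set of subsolutions $v$ with $v\leq-\varphi$ on $\p B_1$. From now on,
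\[V(\xi)=\sup_{v\in\cS}v(\xi),\qquad\xi\in\bar B_1.\]

\subsection{$C^0$ estimates}
For $\theta\in\dS^{n-1}$ consider the affine functions
\[\ell^\pm_\theta(\xi)=-\varphi(\theta)-\nabla\varphi(\theta)\cdot(\xi-\theta)\pm M(1-\theta\cdot\xi).\]
On $\p B_1$ we have $1-\theta\cdot\xi=\frac12|\xi-\theta|^2$. As $\varphi$ is $C^2$, we can therefore fix $M$, independent of $\theta$, such that $\ell^-_\theta\leq-\varphi\leq\ell^+_\theta$ on $\p B_1$.

\begin{lemm}\label{c0-lem}
The function $V$ is negative, convex and continuous on $\bar B_1$, and $V=-\varphi$ on $\p B_1$. For every $\theta\in\dS^{n-1}$,
\be\label{c0}
\ell^-_\theta-nw\leq V\leq\ell^+_\theta\quad\mbox{in $\bar B_1$.}
\ee
\end{lemm}
\begin{proof}
Since $D^2(-w)=w^{-1}\ga^{-2}$, we have $A[\ell^-_\theta-nw]=nI$. Since $\ell^-_\theta<0$ on $\bar B_1$, we have $w/(nw-\ell^-_\theta)\leq1$. So $\ell^-_\theta-nw\in\cS$ by \eqref{mac}. On the other hand, each $v\in\cS$ is convex, so $v\leq\ell^+_\theta$ and $v\leq-\min\varphi$ in $\bar B_1$. This gives \eqref{c0} and $V<0$. Being a finite supremum-valued envelope of convex functions, $V$ is convex and locally Lipschitz in $B_1$. Both bounds in \eqref{c0} are continuous and equal $-\varphi(\theta)$ at $\theta$, which gives the continuity and the value of $V$ at $\theta$.
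\end{proof}

\subsection{Local $C^2$ estimates}
The next lemma is the main step.

\begin{lemm}\label{c2-lem}
There is a constant $C_1$ with the following property. If $\psi$ touches $V$ from below at $\xi\in B_1$, then for every unit vector $e$,
\be\label{c2}
D^2\psi(\ga^2e,\ga^2e)\leq C_1+\big(\xi-(\xi\cdot e)e\big)\cdot D\psi\quad\mbox{at $\xi$.}
\ee
\end{lemm}
\begin{proof}
As $\varphi$ is $C^2$, the derivative $\p_t^2T_t\varphi(\theta)$ is bounded for $|t|\leq1$, uniformly in $\theta,e\in\dS^{n-1}$. Hence there is $C_0\geq0$, independent of $e$, such that
\[\tfrac12(T_t\varphi+T_{-t}\varphi)\geq\varphi-C_0t^2\quad\mbox{on $\p B_1$ for $|t|\leq1$.}\]
Let $v,\tilde v\in\cS$. By Lemma \ref{sub-lem}, $\frac12(T_tv+T_{-t}\tilde v)-C_0t^2$ is a subsolution, and by the last inequality it is at most $-\varphi$ on $\p B_1$. So it belongs to $\cS$ and lies below $V$. Taking the supremum over $v$ and $\tilde v$ gives
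\[T_tV+T_{-t}V-2V\leq2C_0t^2\quad\mbox{in $\bar B_1$.}\]
For small $t$ we have $T_t\psi(\xi)\leq T_tV(\xi)$, with equality at $t=0$. Therefore $\p_t^2T_t\psi(\xi)\leq2C_0$ at $t=0$. For $y=(\xi,1)$ we have $Yy=(e,\xi\cdot e)$ and $Y^2y=((\xi\cdot e)e,1)$. Since $e-(\xi\cdot e)\xi=\ga^2e$, formula \eqref{ext} yields
\[
\begin{aligned}
2C_0&\geq D^2\hat\psi(Yy,Yy)+D\hat\psi\cdot Y^2y\\
&=D^2\psi(\ga^2e,\ga^2e)+\psi-\big(\xi-(\xi\cdot e)e\big)\cdot D\psi.
\end{aligned}
\]
This is \eqref{c2} with $C_1=2C_0+\max|V|$.
\end{proof}

\subsection{Solvability of equation \eqref{dir}}
We use the following form of the Evans--Krylov--Caffarelli theorem \cite[Theorems 6.6 and 8.1]{CC}.

\smallskip
{\it Let $H(N,\xi)$, defined for symmetric matrices $N$ and $\xi\in B_r$, be concave in $N$ and uniformly elliptic. Assume that $H(0,\xi)=0$ and $|H(N,\xi)-H(N,\eta)|\leq C\|N\||\xi-\eta|$, and let $f$ be Lipschitz. Then every continuous viscosity solution of $H(D^2v,\xi)=f(\xi)$ in $B_r$ lies in $C^{2,\beta}_{\rm loc}(B_r)$ for some $\beta>0$.}
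\smallskip

\begin{lemm}\label{reg-lem}
The function $V$ is smooth in $B_1$, satisfies $D^2V>0$, and solves \eqref{dir}.
\end{lemm}
\begin{proof}
Fix $r<1$. The function $f=(w/(-V))^p$ is positive and Lipschitz on $\bar B_r$; choose $0<a<\min_{\bar B_r}f$. If $\psi$ touches $V$ from below at $\xi\in B_r$, then $|D\psi(\xi)|$ is at most the Lipschitz constant of $V$ on $B_r$. So \eqref{c2} gives a constant $\Lambda$, independent of $\psi$ and $\xi$, with
\be\label{upper}
A[\psi](\xi)\leq\Lambda I.
\ee
We enlarge $\Lambda$ so that $F(\Lambda I)\geq a$.

\smallskip
\textbf{Step 1. A uniformly elliptic operator.}
By \eqref{mac}, the eigenvalues of any matrix in
\[K=\{P\in\Gamma\mid P\leq\Lambda I,\ F(P)\geq a\}\]
are at least $a^n\Lambda^{1-n}$. So $K$ is a compact subset of $\Gamma$, and
\[G(A)=\min_{P\in K}\sum_{i,j}F^{ij}(P)A_{ij}\]
is concave and uniformly elliptic on the space of all symmetric matrices. Concavity and homogeneity of $F$ give $G\geq F$ on $\Gamma$ and $G=F$ on $K$. Moreover,
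\be\label{back}
A\leq\Lambda I\ \mbox{ and }\ G(A)>a\quad\Longrightarrow\quad A\in K.
\ee
Indeed, for $s\in[0,1]$ the matrix $A_s=(1-s)\Lambda I+sA$ satisfies $A\leq A_s\leq\Lambda I$, so $G(A_s)>a$. The set of $s$ with $A_s\in K$ is closed and contains $0$. It is open in $[0,1]$ because $F(A_s)=G(A_s)>a$ on it. Hence it contains $1$.

The next two steps show that $G(A[V])=f$ in $B_r$ in the viscosity sense.

\smallskip
\textbf{Step 2. If $\psi$ touches $V$ from above at $\xi_0\in B_r$, then $G(A[\psi])\geq f$ at $\xi_0$.}
After adding $|\xi-\xi_0|^4$ to $\psi$, we may assume that $V<\psi$ on $\bar B_\rho(\xi_0)\setminus\{\xi_0\}$ for some small $\rho$. Choose $v_j\in\cS$ with $v_j(\xi_0)\to V(\xi_0)$, and let $\xi_j$ maximize $v_j-\psi$ over $\bar B_\rho(\xi_0)$. From
\[(v_j-\psi)(\xi_0)\leq(v_j-\psi)(\xi_j)\leq(V-\psi)(\xi_j)\leq0\]
we get $\xi_j\to\xi_0$ and $v_j(\xi_j)\to V(\xi_0)$. Let $\psi_j$ touch $v_j$ from below at $\xi_j$ and satisfy \eqref{sub}. For large $j$, the function $\psi_j-\psi$ has a local maximum at $\xi_j$, so at that point
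\[G(A[\psi])\geq G(A[\psi_j])\geq F(A[\psi_j])\geq\left(\frac{w}{-v_j}\right)^p.\]
Now let $j\to\infty$.

\smallskip
\textbf{Step 3. If $\psi$ touches $V$ from below at $\xi_0\in B_r$, then $G(A[\psi])\leq f$ at $\xi_0$.}
Suppose not. By \eqref{upper} and \eqref{back}, $A[\psi](\xi_0)\in K$, so \eqref{sub} holds at $\xi_0$ with strict inequalities. For small $\rho,\epsilon>0$, the function
\[\tilde\psi=\psi+\epsilon(\rho^2-2|\xi-\xi_0|^2)\]
is then negative and satisfies \eqref{sub} throughout $\bar B_\rho(\xi_0)$. Also $\tilde\psi(\xi_0)>V(\xi_0)$, while $\tilde\psi<V$ on $\p B_\rho(\xi_0)$. This sphere is compact and $\cS$ is closed under finite maxima, so some $v\in\cS$ satisfies $v>\tilde\psi$ on the whole sphere. Replace $v$ by $\max\{v,\tilde\psi\}$ inside $B_\rho(\xi_0)$. Nothing changes near the sphere, and convexity and \eqref{sub} are local conditions. So the new function is in $\cS$. It exceeds $V$ at $\xi_0$, a contradiction.

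\smallskip
\textbf{Step 4. Regularity.}
The theorem quoted above applies to $H(N,\xi)=G(w\ga N\ga)$ and gives $V\in C^{2,\beta}_{\rm loc}(B_r)$. In particular $V$ touches itself, so $A[V]\leq\Lambda I$ and $G(A[V])=f>a$. By \eqref{back}, $A[V]\in K$. Thus $D^2V>0$ and $F(A[V])=f$ in $B_r$. This equation is smooth and elliptic at $V$, so Schauder theory \cite[Lemma 17.16]{GT} gives $V\in C^\infty(B_r)$. Since $r<1$ was arbitrary, the lemma follows.
\end{proof}

\section{The $\s_k$ curvature self-expander}\label{sk}

It remains to show that the Legendre transform of $V$ is an entire solution of \eqref{main} and \eqref{asym}, and that there is no other.

\subsection{Blow-up of the gradient at $\p B_1$}
This is the only place where $\al\leq k$ is needed.

\begin{lemm}\label{c1-lem}
For each $\theta\in\dS^{n-1}$, the radial derivative $q(r)=\theta\cdot DV(r\theta)$ tends to $+\infty$ as $r\to1$.
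\end{lemm}
\begin{proof}
Since $p\leq1$ and $V$ is bounded, \eqref{mac} and \eqref{dir} give a constant $c>0$ with
\[w^{n+2}\det D^2V=\det A[V]\geq\left(\frac{w}{-V}\right)^{pn}\geq cw^n.\]
Apply \eqref{c2} to $\psi=V$ at $r\theta$, with $e\perp\theta$. Here $\ga^2e=e$, so $D^2V(e,e)\leq C_1+rq(r)$. Also $D^2V(\theta,\theta)=q'(r)$. The determinant of a positive definite matrix is at most the product of its diagonal entries, so
\[\frac{c}{1-r^2}\leq\det D^2V(r\theta)\leq q'(r)\big(C_1+rq(r)\big)^{n-1},\qquad0<r<1.\]
The function $q$ is increasing. If it were bounded, we would get $q'(r)\geq c'/(1-r)$ with $c'>0$, and integration would show that it is unbounded.
\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm}]
Define
\[u(x)=\max_{\xi\in\bar B_1}\big(x\cdot\xi-V(\xi)\big),\qquad x\in\R^n.\]
By Lemma \ref{c1-lem}, the function $r\mapsto rx\cdot\theta-V(r\theta)$ is strictly decreasing near $r=1$ for each $\theta$. So the maximum is attained in $B_1$, at a point where $DV=x$. As $D^2V>0$, the map $DV:B_1\to\R^n$ is therefore a diffeomorphism, and its inverse is $Du$. Thus $u$ is smooth on $\R^n$, with $|Du|<1$ and $D^2u>0$. Equation \eqref{main} follows from \eqref{curv} and \eqref{dir}.

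Let $x=R\theta$ with $|\theta|=1$. The choice $\xi=\theta$ gives $u(x)\geq R+\varphi(\theta)$. For the opposite bound write $\ell^-_\theta(\xi)=-\varphi(\theta)+b\cdot(\xi-\theta)$, where $b=M\theta-\nabla\varphi(\theta)$ is bounded independently of $\theta$. By \eqref{c0},
\[
\begin{aligned}
u(x)&\leq\varphi(\theta)+b\cdot\theta+\max_{\xi\in\bar B_1}\big((x-b)\cdot\xi+nw\big)\\
&=\varphi(\theta)+b\cdot\theta+\sqrt{|x-b|^2+n^2}=R+\varphi(\theta)+O(R^{-1}),
\end{aligned}
\]
uniformly in $\theta$. This proves \eqref{asym}.

Finally, let $u_1,u_2\in C^2(\R^n)$ be convex, spacelike solutions of \eqref{main} and \eqref{asym}. The function $R\mapsto u_i(R\theta)-R$ decreases to $\varphi(\theta)$. (By Dini's theorem, it thus makes no difference whether \eqref{asym} is required uniformly or only along rays.) Consequently
\[u_i-x\cdot Du_i\geq u_i-|x|\geq\min\varphi>0.\]
Suppose $u_1>u_2$ somewhere. Since $u_1-u_2\to0$ at infinity, it has a positive maximum at some $x_0$. There $Du_1=Du_2$ and $0\leq D^2u_1\leq D^2u_2$. By \eqref{curv}, at $x_0$ the left side of \eqref{main} is no larger for $u_1$ than for $u_2$, while the right side is strictly larger. This is impossible, so $u_1\leq u_2$. By symmetry, $u_1=u_2$.
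\end{proof}

\begin{thebibliography}{99}

\bibitem{BS}
Bayard, Pierre; Schn\"urer, Oliver C.
{\em Entire spacelike hypersurfaces of constant Gau\ss\ curvature in Minkowski space.}
J. Reine Angew. Math. 627 (2009), 1--29.

\bibitem{BT}
Bedford, Eric; Taylor, B. A.
{\em The Dirichlet problem for a complex Monge--Amp\`ere equation.}
Invent. Math. 37 (1976), 1--44.

\bibitem{CC}
Caffarelli, Luis A.; Cabr\'e, Xavier
{\em Fully nonlinear elliptic equations.}
Amer. Math. Soc. Colloq. Publ. 43, Providence, RI, 1995.

\bibitem{CNS}
Caffarelli, L.; Nirenberg, L.; Spruck, J.
{\em The Dirichlet problem for nonlinear second-order elliptic equations. III. Functions of the eigenvalues of the Hessian.}
Acta Math. 155 (1985), 261--301.

\bibitem{Cal}
Calabi, Eugenio
{\em An extension of E. Hopf's maximum principle with an application to Riemannian geometry.}
Duke Math. J. 25 (1958), 45--56.

\bibitem{GT}
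Gilbarg, David; Trudinger, Neil S.
{\em Elliptic partial differential equations of second order.}
Second edition, Springer, Berlin, 1983.

\bibitem{GJS}
Guan, Bo; Jian, Huai-Yu; Schoen, Richard M.
{\em Entire spacelike hypersurfaces of prescribed Gauss curvature in Minkowski space.}
J. Reine Angew. Math. 595 (2006), 167--188.

\bibitem{Ish}
Ishii, Hitoshi
{\em Perron's method for Hamilton--Jacobi equations.}
Duke Math. J. 55 (1987), 369--384.

\bibitem{Li}
Li, An Min
{\em Spacelike hypersurfaces with constant Gauss--Kronecker curvature in the Minkowski space.}
Arch. Math. (Basel) 64 (1995), 534--551.

\bibitem{LWY}
Li, Dake; Wang, Zhizhang; Yin, Shiqi
{\em Inverse Hessian curvature flow in Minkowski space II: the Dirichlet problem at infinity.}
eprint arXiv:2608.20037.

\bibitem{LRW}
Li, Ming; Ren, Changyu; Wang, Zhizhang
{\em An interior estimate for convex solutions and a rigidity theorem.}
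J. Funct. Anal. 270 (2016), 2691--2714.

\bibitem{ML}
Marcus, M.; Lopes, L.
{\em Inequalities for symmetric functions and Hermitian matrices.}
Canad. J. Math. 9 (1957), 305--312.

\bibitem{Tre}
Treibergs, Andrejs E.
{\em Entire spacelike hypersurfaces of constant mean curvature in Minkowski space.}
Invent. Math. 66 (1982), 39--56.

\bibitem{YW}
Wang, Yu
{\em On the $C^{2,\alpha}$ regularity of the complex Monge--Amp\`ere equations.}
Math. Res. Lett. 19 (2012), 939--946.

\bibitem{WX20}
Wang, Zhizhang; Xiao, Ling
{\em Entire spacelike hypersurfaces with constant $\s_k$ curvature in Minkowski space.}
Math. Ann. 382 (2022), 1279--1322.

\bibitem{WX23}
Wang, Zhizhang; Xiao, Ling
{\em Entire self-expanders for power of $\s_k$ curvature flow in Minkowski space.}
eprint arXiv:2205.06853.

\end{thebibliography}
\end{document}
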